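\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry,amsmath,amssymb,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\coinv}{\operatorname{coinv}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\btau}{{\boldsymbol\tau}}
\newenvironment{proof}{\noindent\textbf{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\title{A Tableau Formula for Parahoric Whittaker Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An irreducible generic Iwahori-spherical representation of $\GL_n(F)$ has a line of vectors fixed by the parahoric subgroup $K_\mu$, where $\mu$ is any ordering of the transpose of its partition of segment lengths. We prove that on each cell of its support the Whittaker function of this line is an explicit monomial times a sum over tuples of semistandard tableaux, a flagged form of a Lascoux--Leclerc--Thibon polynomial. The formula is free of cancellation and needs no hypothesis on the inducing characters. We deduce it from a finite formula for all Iwahori-fixed vectors in any product of Steinberg representations, and we extend it to every irreducible generic representation of depth zero.
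\end{abstract}

\section{Introduction and Notation}

The formula of Shintani \cite{shint}, extended to other groups by Casselman and Shalika \cite{cs}, identifies the values of a spherical Whittaker function on $\GL_n$ with Schur polynomials, and hence with sums over tableaux. For a Steinberg representation, each value of the Iwahori-fixed function is a single monomial \cite{bk}. These are the two extreme cases of the parahoric-fixed line which Karameris \cite[Proposition~4]{kar} attaches to an irreducible generic Iwahori-spherical representation. We give a tableau formula for all such lines.

The closest earlier result is \cite[Theorem~2]{kar}, which builds on work of Reeder \cite{reeder} and Brubaker--Buciumas--Bump--Gustafsson \cite{bbbg}. It obtains the value on a Bruhat cell by applying inverse Demazure--Whittaker operators and a Weyl symmetrizer to a monomial, and then specializing. It assumes that certain auxiliary principal series are irreducible, which already fails for the tempered representation $\St_3\times1$ of $\GL_4$. A stronger assumption is made when the blocks are not in decreasing order \cite[Section~6.1]{kar}.

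Theorem~\ref{thm:main} removes both hypotheses and evaluates the function in closed form:
$$
W_\mu^\circ(\varpi^fw)=C_\mu^{-1}(-q)^{-\ell(w)}\delta_B^{1/2}(\varpi^f)\sum_Sq^{\coinv(S)}y^S .
$$
Here $S$ runs over tuples of tableaux, one for each block of $\mu$, the $y_s$ are the inverse roots of the standard $L$-factor, and $C_\mu$ is a monomial. When all segments have the same length, the sum is an LLT polynomial \cite{llt}. The formula determines the signs of the values, shows that the known support condition is sharp, and gives an optimal majorant in the tempered case (Corollary~\ref{cor:sign}). Theorem~\ref{thm:iwahori} treats every Iwahori-fixed vector in a product of Steinberg representations, reducible or not. Theorem~\ref{thm:depthzero} extends the tableau formula to all irreducible generic representations of depth zero. We do not treat positive depth.

The proof attaches a transfer matrix to each Steinberg factor. The matrix has a free parameter, which affects the result only by a scalar. One value of the parameter makes all sums finite, and another makes all weights positive. Several ingredients have known antecedents. The positive weights are, up to normalization, those of the LLT vertex models of \cite{cgkm,abw}. The remaining factors and Lemma~\ref{lem:block} are of the kind produced by fusion and color merging in \cite{abw}. The relation between ribbon operators and the center of the affine Hecke algebra goes back to \cite{llt,lt}. Lemma~\ref{lem:hecke} is a coordinate form of the known structure of the Gelfand--Graev representation \cite{chan-savin}, and a state sum for principal series appears in \cite{bbbg}. Flagged LLT polynomials are studied in \cite{bhmps}, and supersymmetric ones are related to metaplectic Whittaker functions in \cite{bbbg2}. All the combinatorial identities needed for the three theorems are proved below.

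Let $F$ be a non-archimedean local field with integers $\mathcal O$, uniformizer $\varpi$, and residue field $\mathfrak f$ of order $q$. Put $G=\GL_n(F)$. Let $B$ be the upper triangular subgroup, $N$ its unipotent radical, and $J$ the standard Iwahori subgroup. Choose a character $\psi_F$ of $F$ with conductor $\mathcal O$, put $\psi(u)=\psi_F(\sum_iu_{i,i+1})$ on $N$, and let $\mathcal W=\Ind_N^G\psi$. Parabolic induction is normalized.

We write $\varpi^f=\operatorname{diag}(\varpi^{f_1},\ldots,\varpi^{f_n})$ and $\rho=(n-1,\ldots,1,0)$. A permutation $w$ is identified with the matrix having entries $1$ at the positions $(w(i),i)$. The simple reflections are $s_i$, and $x_i(t)$ is the elementary matrix with entry $t$ at $(i,i+1)$. The symbol $[P]$ is $1$ if $P$ is true and $0$ otherwise.

A composition $\mu=(\mu_1,\ldots,\mu_k)$ of $n$ cuts $\{1,\ldots,n\}$ into consecutive blocks. Its Young subgroup is $W_\mu$, and
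$$
K_\mu=JW_\mu J,\qquad \rho_\mu=(\mu_1-1,\ldots,0;\ \ldots;\ \mu_k-1,\ldots,0).
$$
On the $J$-fixed vectors of a smooth representation we use the operators
$$
T_i=\sum_{t\in\mathcal O/\varpi\mathcal O}x_i(t)s_i,\qquad
\Pi=\begin{pmatrix}0&I_{n-1}\\ \varpi&0\end{pmatrix}.
$$
One has $T_i^2=(q-1)T_i+q$. A $J$-fixed vector is $K_\mu$-fixed exactly when $T_i$ acts on it by $q$ for all $s_i\in W_\mu$. For unramified $\chi$, the Steinberg representation $\St_m(\chi)$ has an Iwahori-fixed line, on which $T_i=-1$ and $\Pi=(-1)^{m-1}\chi(\varpi)$.

\section{Support and Hecke Operators}

Adjoin to $\Z$ the \emph{letters} $\bar1<\cdots<\bar r$, all smaller than every integer. A \emph{state} is an $n$-tuple $a$ of letters and integers. A \emph{site} is a pair $(h,i)$, where $h$ is a letter or an integer and $1\leq i\leq n$. Sites are ordered lexicographically. With the convention $\bar s+1=\bar s$, put
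$$
\vartheta a=(a_n+1,a_1,\ldots,a_{n-1}),\qquad A(a)=\#\{j:a_j>a_n\}.
$$
Given nonzero parameters $y_1,\ldots,y_r$, let $y(a)=y_s$ if $a_n=\bar s$, and $y(a)=1$ if $a_n\in\Z$. Define operators on functions of states by
\begin{equation}\label{eq:UR}
(U_i\phi)(a)=q^{[a_i<a_{i+1}]}\bigl(\phi(a)-\phi(s_ia)\bigr),\qquad
(R\phi)(a)=y(a)q^{-A(a)}\phi(\vartheta a).
\end{equation}

\begin{definition}
A pair $(f,w)\in\Z^n\times S_n$ is admissible if
$$
f_i-f_{i+1}\geq-[w^{-1}(i)>w^{-1}(i+1)]\qquad(1\leq i<n).
$$
\end{definition}

Put $a_i=(f+\rho)_{w(i)}$. Admissibility says that the sites $(a_j,j)$ decrease as $j$ runs through $w^{-1}(1),\ldots,w^{-1}(n)$. Thus $(f,w)\mapsto a$ is a bijection from the admissible pairs to $\Z^n$. We write $g_a=\varpi^fw$. Then $g_\rho=1$, and
\begin{equation}\label{eq:length}
\ell(w)=\#\{i<j:a_i\leq a_j\},\qquad
\delta_B(\varpi^{f+\rho})=q^{-\sum_{i<j}|a_i-a_j|}.
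\end{equation}

We first recall the usual support condition.

\begin{lemma}\label{lem:support}
Every $W\in\mathcal W^J$ is supported on $\bigsqcup_{a\in\Z^n}Ng_aJ$.
\end{lemma}

\begin{proof}
We have $G=\bigsqcup N\varpi^fwJ$. If the $i$-th inequality fails for $g=\varpi^fw$, then $g^{-1}x_i(t)g\in J$ for all $t\in\varpi^{-1}\mathcal O$. Hence $\psi_F(t)W(g)=W(g)$ for these $t$, and $W(g)=0$.
\end{proof}

We may therefore describe $W$ by the function $\phi_W$ on $\Z^n$ defined by
\begin{equation}\label{eq:gauge}
W(g_a)=(-q)^{-\ell(w)}\delta_B^{1/2}(\varpi^f)\,\phi_W(a).
\end{equation}

\begin{lemma}\label{lem:hecke}
For $W\in\mathcal W^J$,
$$
\phi_{T_iW}=(U_i-1)\phi_W,\qquad \phi_{\Pi W}=(-q^{1/2})^{n-1}R\phi_W.
$$
\end{lemma}

\begin{proof}
Suppose $a_i>a_{i+1}$ and $t\in\mathcal O$. Then $g_ax_i(t)g_a^{-1}$ is an elementary matrix in $N$. If its entry is on the superdiagonal, that entry has valuation at least $a_i-a_{i+1}-1\geq0$, so $\psi$ is trivial on the matrix. Also $g_as_i=g_{s_ia}$, with the same $f$ and length larger by one. Thus $(T_iW)(g_a)=qW(g_{s_ia})$, which gives $\phi_{T_iW}(a)=-\phi_W(s_ia)$. Applying this to $T_iW$ and using the quadratic relation gives
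$$
\phi_{T_iW}(s_ia)=(q-1)\phi_W(s_ia)-q\phi_W(a).
$$
If $a_i=a_{i+1}$, then $(f,ws_i)$ is not admissible. The function $(T_i+1)W$ is right invariant under $J\cup Js_iJ$, so it vanishes at $g_a$. This proves the first identity.

We have $g_a\Pi=g_{\vartheta a}$. Compare the factors in \eqref{eq:gauge} using \eqref{eq:length}. For each $j<n$ with $a_j\leq a_n$, an inversion disappears and a distance increases by one, contributing $-q^{1/2}$. For each $j$ with $a_j>a_n$, the opposite happens, contributing $-q^{-1/2}$. The product is $(-q^{1/2})^{n-1}q^{-A(a)}$.
\end{proof}

\section{Transfer Matrices}\label{sec:transfer}

In this section $q>1$ is any real number and the $y_s$ are indeterminates. Fix a composition $\lambda=(\lambda_1,\ldots,\lambda_r)$ of $n$. For $1\leq s\leq r+1$, let $X_s$ be the set of states in which $\bar\jmath$ occurs $\lambda_j$ times for each $j<s$ and all other entries are integers. Thus $X_1=\Z^n$, and $X_{r+1}$ is a finite set of words. Write $|a|$ for the sum of the integer entries of $a$.

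Let $a\in X_s$ and $a'\in X_{s+1}$ satisfy $a'\leq a$ coordinatewise. By induction on the letter, each letter below $\bar s$ occupies the same positions in $a$ and $a'$. We regard every other index $i$ as a \emph{path} from the site $(a_i',i)$ to the site $(a_i,i)$. The path is \emph{new} if $a_i'=\bar s$ and \emph{old} otherwise. It \emph{moves} if $a_i'<a_i$.

For paths $i<j$, put
$$
e_{ij}=\begin{cases}
\min(a_i,a_j),&\text{if both are new},\\
\#\{h\in\Z:a_i'\leq h\leq a_i,\ a_j'<h\leq a_j\},&\text{otherwise},
\end{cases}
$$
and let $e(a,a')=\sum e_{ij}$. Replacing $\bar s$ by a very negative integer $-L$, and using the second line for all pairs, adds the constant $L\binom{\lambda_s}2$ to $e$. For an old path $i$, let $m_i$ be the number of paths $j$ which \emph{pass over} its start, meaning that $(a_j',j)<(a_i',i)<(a_j,j)$.

\begin{definition}
For a scalar $t_s$, the matrix $M_s$ on $X_s\times X_{s+1}$ has entries
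\begin{equation}\label{eq:M}
M_s(a,a')=y_s^{|a|-|a'|}\,q^{e(a,a')}
\prod_{i\ \mathrm{old\ and\ moving}}(1-t_sq^{-m_i})
\end{equation}
when $a'\leq a$, and zero otherwise.
\end{definition}

\subsection{Commutation relations}

The next two lemmas hold for every $t_s$, and also when $\lambda_s=0$.

\begin{lemma}\label{lem:exchange}
We have $U_iM_s=M_sU_i$.
\end{lemma}

\begin{proof}
The matrix $U_i$ is block diagonal for the orbits of $s_i$. Its block is $0$ at a fixed point. On a two-element orbit, listed with the descent first, it is
$$
\begin{pmatrix}1&-1\\-q&q\end{pmatrix}.
$$
It suffices to treat a nonzero block $Q$ of $M_s$ with rows $\{a,s_ia\}$ and columns $\{a',s_ia'\}$. Let $\alpha_+\geq\alpha_-$ be the entries $a_i,a_{i+1}$, and let $\beta_+\geq\beta_-$ be the entries $a_i',a_{i+1}'$. Then $\beta_\pm\leq\alpha_\pm$.

Consider a path $j\ne i,i+1$. Its total contribution to $e$ with $i$ and $i+1$, and its number $m_j$, depend only on how many of those two paths start and end at each height. They are therefore constant on the entries of $Q$ allowed by the order condition. If one of $i,i+1$ starts at an integer $h$, the number $m(h)$ of such paths $j$ passing over its start depends only on $h$. Put $t(h)=t_sq^{-m(h)}$.

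Up to a common scalar, an allowed entry of $Q$ is thus $q^{e_{i,i+1}}$ times a factor for each old moving path among $i,i+1$. For a start at height $h$, this factor is $1-t(h)/q$ if the other path passes over the start, and $1-t(h)$ otherwise.

If $\beta_+>\alpha_-$, both orbits have two elements, only the diagonal entries are allowed, and the two indices do not interact. Hence $Q$ is scalar.

Now let $\beta_+\leq\alpha_-$. If $\alpha_-$ is a letter, both orbits are points and there is nothing to prove. Otherwise all entries are allowed, and $e_{i,i+1}$ is a constant plus $[a_i'>a_{i+1}']$. Let $E$ be the matrix of the same size as $Q$ with every row equal to $(q,1)$, or to $(1)$ if there is one column. Then $U_iE=EU_i=0$.

If $\beta_+<\alpha_-$, both paths move, and the one starting earlier passes over the other start. If $\beta_+=\alpha_-$ and one orbit is a point, one path is stationary and the other runs from $\beta_-$ to $\alpha_+$. In these cases the extra factors are the same in all entries, so $Q$ is a multiple of $E$.

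There remains $\alpha_+>\alpha_-=\beta_+>\beta_-$. The path starting at $\beta_-$ contributes a common factor. The path starting at $\beta_+$ moves only in the diagonal entries, and its start is passed over only in the first of these. Writing $t=t(\beta_+)$, we find that $Q$ is a multiple of
$$
\begin{pmatrix}q(1-t/q)&1\\q&1-t\end{pmatrix}=E-tI_2,
$$
which commutes with $U_i$.
\end{proof}

\begin{lemma}\label{lem:rotation}
We have $RM_s=M_sR$.
\end{lemma}

\begin{proof}
The condition $a'\leq a$ is invariant under $\vartheta$. Assuming it, we must show that
$$
M_s(\vartheta a,\vartheta a')=y_s^{[a_n'=\bar s]}q^{A(a)-A(a')}M_s(a,a').
$$
Rotation preserves the order of the integer sites, so the product in \eqref{eq:M} is unchanged. The exponent of $y_s$ increases by $[a_n'=\bar s]$. It remains to show that $e$ increases by $A(a)-A(a')$. Both quantities vanish if $n$ is not a path.

Suppose that $n$ and $j<n$ are paths, not both new. Let $p$ be the number of integers in $[a_j',a_j]\cap[a_n',a_n]$. If $p>0$, the pair contributes $p-[a_j'\leq a_n']$ before rotation and $p-[a_j\leq a_n]$ afterwards. If $p=0$, it contributes zero both times, and the two brackets agree. If both paths are new, the contribution changes from $\min(a_j,a_n)$ to $\min(a_j,a_n+1)$. In every case the increase is $[a_j>a_n]-[a_j'>a_n']$. Summing over $j$ proves the claim.
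\end{proof}

\subsection{Two choices of the parameters}

Call a matrix on $\Z^n\times X_{r+1}$ \emph{equivariant} if it commutes with $R$ and all $U_i$. Let $c_0\in X_{r+1}$ be the weakly increasing word.

\begin{lemma}\label{lem:unique}
Over any field containing $\mathbb C$ and nonzero elements $y_1,\ldots,y_r$, the equivariant matrices form a space of dimension at most one.
\end{lemma}

\begin{proof}
Let $\Psi$ be equivariant with $\Psi(0,c_0)=0$. The row of $U_i\Psi$ indexed by $0\in\Z^n$ vanishes. Hence so does that row of $\Psi U_i$, which gives $\Psi(0,c)=q\Psi(0,s_ic)$ whenever $c_i>c_{i+1}$. Thus row $0$ of $\Psi$ is zero. If row $a$ is zero, equivariance and \eqref{eq:UR} show that the rows $s_ia$ and $\vartheta^{\pm1}a$ are zero. These moves act transitively on $\Z^n$, so $\Psi=0$.
\end{proof}

An entry of $M_1\cdots M_r$ is a sum over chains $a=a^1\geq a^2\geq\cdots\geq a^{r+1}=c$ with $a^s\in X_s$. The monomial attached to a chain is
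$$
y_1^{|a|}\prod_{s=2}^r(y_{s-1}/y_s)^{-|a^s|}.
$$
For fixed $a$, the numbers $|a^s|$ are bounded above, and only finitely many chains have prescribed values of them. The sum therefore defines an element of the fraction field of $\mathbb C[y_1][[y_1/y_2,\ldots,y_{r-1}/y_r]]$. Put
$$
\Phi=M_1\cdots M_r\big|_{t_s=q^{\lambda_s}},\qquad
\Phi^0=M_1\cdots M_r\big|_{t_s=0}.
$$
Both are equivariant, by Lemmas~\ref{lem:exchange} and~\ref{lem:rotation}. Let
$$
z=(y_1,qy_1,\ldots,q^{\lambda_1-1}y_1;\ \ldots;\ y_r,qy_r,\ldots,q^{\lambda_r-1}y_r).
$$

\begin{lemma}\label{lem:finite}
Each entry of $\Phi$ is a finite sum, hence a Laurent polynomial in $y$. If $a_1>\cdots>a_n$, then $\Phi(a,c_0)=z^a$.
\end{lemma}

\begin{proof}
Suppose that an integer entry of $a'$ is smaller than all integer entries of $a$. The old path with the lowest starting site then moves, and exactly the $\lambda_s$ new paths pass over its start. Hence $M_s(a,a')=0$. So in a chain of nonzero weight all integers lie between the extreme entries of $a^1$, which proves finiteness.

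Let $a$ be strictly decreasing, and consider a chain ending at $c_0$. In the first step the new paths are $1,\ldots,\lambda_1$, and they pass over every old start. If an old path moved, the moving old path with the lowest start would have $m_i=\lambda_1$, and the weight would vanish. Thus the old paths are stationary, and the step has weight $\prod_{j\leq\lambda_1}(q^{j-1}y_1)^{a_j}$. The other steps are the same.
\end{proof}

The two products differ by an explicit scalar.

\begin{proposition}\label{prop:D}
We have $\Phi=D\,\Phi^0$, where
$$
D=\prod_{s<s'}\ \prod_{i=0}^{\lambda_{s'}-1}\bigl(1-q^{\lambda_s-i}y_s/y_{s'}\bigr).
$$
\end{proposition}

\begin{proof}
Let $H(x)=\sum_{p\geq0}H_px^p$ be the matrix \eqref{eq:M} on $\Z^n\times\Z^n$ with no new paths, $t_s=0$, and $y_s=x$. Each $H_p$ has finitely many nonzero entries in each row and commutes with $R$ and the $U_i$. By Lemma~\ref{lem:unique}, $H_p\Phi$ is a multiple of $\Phi$. Evaluate at $(a,c_0)$, where all $a_i-a_{i+1}>p$. The paths are then disjoint, so Lemma~\ref{lem:finite} shows that the multiple is the complete symmetric polynomial of degree $p$ in the $z_i^{-1}$. Thus
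\begin{equation}\label{eq:H}
H(x)\Phi=\prod_{i=1}^n(1-x/z_i)^{-1}\,\Phi.
\end{equation}

We now use induction on $r$. For $r=1$ there are no old paths, and $\Phi=\Phi^0$. For $r>1$, mark by a star the objects attached to $(\lambda_2,\ldots,\lambda_r)$. Let $a$ be strictly decreasing, with last $n-\lambda_1$ entries $a_*$. In the first step of a chain from $a$ to $c_0$, each unit of motion of an old path contributes $1$ to $e$ with each new path. Therefore
$$
\Phi^0(a,c_0)=\prod_{i\leq\lambda_1}z_i^{a_i}\cdot
\bigl(H_*(q^{\lambda_1}y_1)\Phi_*^0\bigr)(a_*,c_{0*})
=z^aD_*^{-1}\prod_{i>\lambda_1}(1-q^{\lambda_1}y_1/z_i)^{-1},
$$
by induction and \eqref{eq:H}. This equals $z^a/D$, and Lemma~\ref{lem:unique} completes the proof.
\end{proof}

\subsection{Summation over blocks}

Suppose now that $\lambda_1\geq\cdots\geq\lambda_r$. Let $\mu=(\mu_1,\ldots,\mu_k)$ be any ordering of the transpose $\lambda^t$, so that $\lambda_s=\#\{b:\mu_b\geq s\}$. Let $\bnu=(\nu^{(1)},\ldots,\nu^{(k)})$, where $\nu^{(b)}$ is a partition with $\mu_b$ rows, some of which may be empty. By concatenation we also regard $\bnu$ as an element of $\Z^n$.

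\begin{definition}\label{def:tableau}
A $\mu$-tableau $S$ of shape $\bnu$ fills each $\nu^{(b)}$ with entries from $\{1,\ldots,\mu_b\}$, weakly decreasing along rows and strictly decreasing down columns. Write $S(b,j,m)$ for the entry in row $j$ and column $m$ of $\nu^{(b)}$, and give this position the height $\mu_b-j+m$. For $1\leq j\leq\mu_b$, set $S(b,j,0)=\infty$ and $S(b,j,\nu_j^{(b)}+1)=0$.

A coinversion is a pair consisting of a position $(b,j,m)$ with $0\leq m\leq\nu_j^{(b)}$, and a box $x$ of the same height in some $\nu^{(b')}$ with $b'>b$, such that
$$
S(b,j,m)\geq S(x)\geq S(b,j,m+1).
$$
With $y^S=\prod_xy_{S(x)}$, the product being over the boxes of $\bnu$, put
$$
\mathcal L^\mu_\bnu(y;q)=\sum_Sq^{\coinv(S)}y^S.
$$
\end{definition}

Call a state \emph{$\mu$-decreasing} if it is strictly decreasing in each block. Call a function $\phi$ on $X_s$ \emph{$\mu$-fixed} if $U_i\phi=(q+1)\phi$ for all $s_i\in W_\mu$. By \eqref{eq:UR}, this means that $\phi$ vanishes on states with a repeated entry in a block, and that
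\begin{equation}\label{eq:fixed}
\phi(va)=(-q)^{\ell(v)}\phi(a)\qquad(v\in W_\mu,\ a\text{ $\mu$-decreasing}).
\end{equation}

On such functions the transfer matrix with $t_s=0$ imposes interlacing.

\begin{lemma}\label{lem:block}
Let $t_s=0$, and let $a\in X_s$ and $a'\in X_{s+1}$ be $\mu$-decreasing. The sum
$$
\sum_{v\in W_\mu}(-q)^{\ell(v)}M_s(a,va')
$$
equals $M_s(a,a')$ if $a_i'>a_{i+1}$ for all $s_i\in W_\mu$, and is zero otherwise.
\end{lemma}

\begin{proof}
If $va'\leq a$ for some $v$, then $a'\leq a$, so we may assume the latter. We claim that $e(a,va')+\ell(v)$ is constant on the set of $v$ with $va'\leq a$. Such a $v$ fixes the letters below $\bar s$, which lie at the ends of the blocks. Replace $\bar s$ by a very negative integer.

Let $n_b(h)$ count the paths $i$ in block $b$ with $(va')_i\leq h\leq a_i$, and let $n_b'(h)$ count those with $(va')_i<h\leq a_i$. These numbers do not depend on $v$. Two blocks $b<b'$ contribute $\sum_hn_b(h)n'_{b'}(h)$ to $e$. For $i<j$ in one block, we have $a_i>a_j$, so $e_{ij}$ is the number of heights common to the two paths, minus $[(va')_i<(va')_j]$. The pairs within blocks thus contribute $\sum_{b,h}\binom{n_b(h)}2-\ell(v)$. This proves the claim.

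The sum is consequently $M_s(a,a')$ times the product over the blocks of $\det\bigl([a_j'\leq a_i]\bigr)_{i,j}$. Under the stated condition these matrices are unitriangular. Otherwise, take the first $i$ in some block with $a_i'\leq a_{i+1}$. Rows $i$ and $i+1$ of that matrix are equal.
\end{proof}

\begin{proposition}\label{prop:tableau}
The $\mu$-fixed functions on $X_{r+1}$ form a line. It has a generator $\phi_\mu$, whose nonzero values are monomials, such that
$$
\boxed{(\Phi\phi_\mu)(\rho_\mu+\bnu)=D\,\mathcal L_\bnu^\mu(y;q)}
$$
for every tuple of partitions $\bnu$.
\end{proposition}

\begin{proof}
In a word of $X_{r+1}$, the letters $\bar1,\ldots,\bar s$ occur $\sum_b\min(s,\mu_b)$ times in all. If no block has a repetition, block $b$ must contain exactly $\min(s,\mu_b)$ of them, for every $s$. Hence there is a unique $\mu$-decreasing word $c_\mu$, with blocks $(\overline{\mu_b},\ldots,\bar1)$. This count, also used in \cite[Proposition~4]{kar}, proves the first assertion. Normalize by
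\begin{equation}\label{eq:norm}
\phi_\mu(c_\mu)=\prod_s\bigl(q^{\binom{\lambda_s}2}y_s^{\lambda_s}\bigr)^{1-s}.
\end{equation}

By Proposition~\ref{prop:D}, it suffices to compute $\Phi^0\phi_\mu$. Each partial product $M_{s+1}\cdots M_r\phi_\mu$ is $\mu$-fixed by Lemma~\ref{lem:exchange}. By \eqref{eq:fixed} and Lemma~\ref{lem:block}, we need only sum over $\mu$-decreasing chains from $a^1=\rho_\mu+\bnu$ to $c_\mu$ which satisfy
$$
a_i^s\geq a_i^{s+1}>a_{i+1}^s\qquad(s_i\in W_\mu).
$$
Let $i$ be the $j$-th index of block $b$. Its entry $a_i^s$ is an integer exactly for $s\leq\mu_b+1-j$. After subtracting $\rho_\mu$, the chains are tuples of Gelfand--Tsetlin patterns. They correspond bijectively to $\mu$-tableaux by
$$
a_i^s=\mu_b-j+\#\{\text{entries at least $s$ in row $j$ of }\nu^{(b)}\}.
$$

All integer entries of $a^{s+1}$ are at least $s$, and those of $a^s$ are at least $s-1$. We may therefore start the new paths of step $s$ at height $s-1$. This lowers the exponent of $y_s$ by $(s-1)\lambda_s$ and lowers $e$ by $(s-1)\binom{\lambda_s}2$, which accounts exactly for \eqref{eq:norm}.

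After this change, the integers in $(a_i^{s+1},a_i^s]$ are the heights of the entries $s$ in the row belonging to $i$. The powers of the $y_s$ thus give $y^S$. Paths in one block are disjoint and contribute nothing to $e$.

Let $x$ be a box in a block later than $b$, with entry $s$ and height $h=\mu_b-j+m$. If $i$ is a path at step $s$, then $a_i^{s+1}\leq h\leq a_i^s$ holds exactly when $(b,j,m)$ and $x$ form a coinversion. If $i$ is not a path, then $h\geq s>\mu_b+1-j$. In that case $m\geq1$ and all entries of the row are below $s$, so there is no coinversion. Hence the total exponent of $q$ is $\coinv(S)$.
\end{proof}

\section{Representation-theoretic realization}

\subsection{The induced model}

Let $\lambda$ be any composition of $n$, let $\overline P$ be the lower block triangular parabolic of type $\lambda$, and let $\chi_1,\ldots,\chi_r$ be unramified characters. Put
$$
\pi=\Ind_{\overline P}^G\bigl(\St_{\lambda_1}(\chi_1)\otimes\cdots\otimes\St_{\lambda_r}(\chi_r)\bigr),
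\qquad y_s=\chi_s(\varpi)q^{-(\lambda_s-1)/2}.
$$
The irreducible generic Iwahori-spherical representations are exactly the irreducible representations of this form, and for them the order of the factors is immaterial; see \cite[Theorem~9.7]{zel} and \cite{borel}.

For $c\in X_{r+1}$, let $w_c$ map the positions of $\bar s$ increasingly onto the $s$-th block of $\lambda$. Then $\ell(w_c)=\#\{i<j:c_i>c_j\}$ and $G=\bigsqcup_c\overline Pw_cJ$. The Levi projection of $\overline P\cap w_cJw_c^{-1}$ is the standard Iwahori subgroup of the Levi. Let $u$ span its fixed line in the inducing representation. The formula
$$
\xi(w_c)=(-q)^{\ell(w_c)}\phi_\xi(c)\,u
$$
identifies the sections $\xi\in\pi^J$ with the functions $\phi_\xi$ on $X_{r+1}$.

\begin{lemma}\label{lem:induced}
For $\xi\in\pi^J$,
$$
\phi_{T_i\xi}=(U_i-1)\phi_\xi,\qquad \phi_{\Pi\xi}=(-q^{1/2})^{n-1}R\phi_\xi.
$$
\end{lemma}

\begin{proof}
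If $c_i>c_{i+1}$, then $w_cx_i(t)w_c^{-1}$ lies in the unipotent radical of $\overline P$, and $w_cs_i=w_{s_ic}$. Hence $\phi_{T_i\xi}(c)=-\phi_\xi(s_ic)$. The case $c_i<c_{i+1}$ follows from the quadratic relation, as in Lemma~\ref{lem:hecke}. If $c_i=c_{i+1}$, then $w_c$ conjugates $T_i$ to a Hecke generator of the Levi, which acts on $u$ by $-1$.

Let $c_n=\bar s$. Then $w_c\Pi=\Pi_sw_{\vartheta c}$, where $\Pi_s$ is the rotation matrix in the $s$-th Levi factor. Put $A=A(c)=\sum_{j>s}\lambda_j$ and $A'=\sum_{j<s}\lambda_j$. We have $\delta_{\overline P}^{1/2}(\Pi_s)=q^{(A-A')/2}$ and $\ell(w_{\vartheta c})-\ell(w_c)=A'-A$. So the coefficient of $\phi_\xi(\vartheta c)$ in $\phi_{\Pi\xi}(c)$ is
$$
q^{(A-A')/2}(-q)^{A'-A}(-1)^{\lambda_s-1}\chi_s(\varpi)=(-q^{1/2})^{n-1}y_sq^{-A}.
$$
\end{proof}

This determines the Whittaker function of every Iwahori-fixed vector.

\begin{theorem}[Iwahori-fixed vectors]\label{thm:iwahori}
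For every composition $\lambda$ and all unramified $\chi_s$, the Whittaker functional of $\pi$ can be scaled so that, for all $\xi\in\pi^J$ and all $g_a=\varpi^fw$,
$$
\boxed{W_\xi(g_a)=(-q)^{-\ell(w)}\delta_B^{1/2}(\varpi^f)\sum_{c\in X_{r+1}}\Phi(a,c)\,\phi_\xi(c).}
$$
\end{theorem}

\begin{proof}
By Rodier's heredity theorem \cite[Section~1]{cs}, there is a nonzero $G$-map $\pi\to\mathcal W$, unique up to a scalar. The representation $\pi$ is a subquotient of an unramified principal series, so it is generated by $\pi^J$ \cite{borel}. The map is therefore nonzero on $\pi^J$. By Lemmas~\ref{lem:hecke} and~\ref{lem:induced}, its matrix is equivariant. By Lemma~\ref{lem:finite}, the matrix $\Phi$ specializes to a nonzero equivariant matrix at every $y$. The two are proportional by Lemma~\ref{lem:unique}.
\end{proof}

\subsection{Whittaker values on every Bruhat cell}

Let $w$ have minimal length in $wW_\mu$. If $\varpi^fw=g_a$, then $a$ is $\mu$-decreasing and $\min_ia_i=f_n$. Using the central character, we may assume $f_n\geq0$. Then $a=\rho_\mu+\bnu$ for a tuple of partitions $\bnu$. Put
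$$
\kappa_b=\mu_{b+1}+\cdots+\mu_k,\qquad
C_\mu=\prod_{b=1}^k\prod_{s=1}^{\mu_b}\bigl(q^{\#\{b'<b\,:\,\mu_{b'}\geq s\}}y_s\bigr)^{\kappa_b}.
$$

\begin{theorem}[Tableau formula]\label{thm:main}
Let $\pi$ be any irreducible generic Iwahori-spherical representation, with segment lengths $\lambda_1\geq\cdots\geq\lambda_r$, and let $\mu$ be any ordering of $\lambda^t$. The $K_\mu$-fixed vectors in its Whittaker model are spanned by a function $W_\mu^\circ$ with $W_\mu^\circ(1)=1$. For $w$ minimal in $wW_\mu$ and $f_n\geq0$,
$$
\boxed{
W_\mu^\circ(\varpi^fw)=
\begin{cases}
C_\mu^{-1}(-q)^{-\ell(w)}\delta_B^{1/2}(\varpi^f)\,\mathcal L_\bnu^\mu(y;q),&(f,w)\text{ admissible},\\
0,&\text{otherwise},
\end{cases}}
$$
where $\bnu$ is defined by $(\rho_\mu+\bnu)_i=(f+\rho)_{w(i)}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:induced}, a section $\xi$ is $K_\mu$-fixed exactly when $\phi_\xi$ is $\mu$-fixed. Take $\phi_\xi=\phi_\mu$. The identity of Proposition~\ref{prop:tableau} is one between Laurent polynomials, so it may be specialized. Theorem~\ref{thm:iwahori} gives
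\begin{equation}\label{eq:unnormalized}
W_\xi(g_a)=D\,(-q)^{-\ell(w)}\delta_B^{1/2}(\varpi^f)\,\mathcal L_\bnu^\mu(y;q).
\end{equation}
Together with Lemma~\ref{lem:support}, these values determine $W_\xi$. Since $\pi$ is irreducible, $W_\xi\ne0$, and so $D\ne0$.

It remains to evaluate the sum at $g_\rho=1$. Here $\nu^{(b)}$ is a rectangle with $\mu_b$ rows and $\kappa_b$ columns. There is only one tableau, with row $j$ filled by $\mu_b+1-j$. An entry $s$ in block $b$ has height between $s$ and $s+\kappa_b-1$. Since $\kappa_{b'}>\kappa_b$ for $b'<b$, it forms one coinversion with each earlier row filled by $s$, and no others. Thus $\mathcal L_\bnu^\mu=C_\mu\ne0$, and we divide \eqref{eq:unnormalized} by $DC_\mu$.
\end{proof}

Positivity of the coefficients has the following consequences.

\begin{corollary}\label{cor:sign}
If all $\chi_s(\varpi)$ are positive, then $(-1)^{\ell(w)}W_\mu^\circ(\varpi^fw)>0$ for every admissible pair with $w$ minimal in $wW_\mu$. If $\pi$ is tempered, then $|W_\mu^\circ(g)|\leq|W_{\mu,1}^\circ(g)|$ for all $g\in G$, where $W_{\mu,1}^\circ$ belongs to the tempered representation with the same $\lambda$ and all $\chi_s=1$.
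\end{corollary}

\begin{proof}
Every shape $\bnu$ has at least one $\mu$-tableau, which gives the first assertion. If $\pi$ is tempered, then all $|\chi_s(\varpi)|=1$, and the second follows from the triangle inequality.
\end{proof}

\begin{remark}[Special cases]
For $\mu=(n)$ there are no coinversions, and we recover Shintani's formula. For $\mu=(1^n)$ there is one tableau, with $\sum_{i<j}\min(a_i,a_j)$ coinversions. This gives the value $(-q)^{-\ell(w)}\delta_B(\varpi^f)\chi(\det\varpi^f)$ of \cite{bk}. For $\mu=(2,1)$ and $g=s_2$, the shape is $((1,0),(1))$, the sum is $qy_1^2+y_1y_2$, and $W_\mu^\circ(s_2)=-y_1/y_2-q^{-1}$.

Let $\mu=(r,\ldots,r)$. The model of \cite{cgkm} assigns to paths $i<j$ in different blocks the number of integers in $[a_i',a_i)\cap[a_j',a_j]$. This is $e_{ij}+[a_i'\leq a_j']-[a_i\leq a_j]$, and the correction telescopes along a chain. Hence $\mathcal L_\bnu^\mu$ is a power of $q$ times their coinversion LLT polynomial. Up to normalization, its Schur coefficients are parabolic affine Kazhdan--Lusztig polynomials \cite{lt}.
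\end{remark}

\begin{remark}
Formula \eqref{eq:unnormalized} also holds for reducible $\pi$, so the fixed section has a nonzero Whittaker function exactly when $D\ne0$. Theorem~\ref{thm:main} shows that the values of $W_\mu^\circ$ are Laurent polynomials in $y$. By Zariski density, the operator formula \cite[Theorem~2]{kar} therefore holds for all irreducible representations with the prescribed segment lengths. The same applies, coefficient by coefficient, to the Rankin--Selberg identity \cite[Theorem~3]{kar}.
\end{remark}

\section{Representations of depth zero}

\subsection{Representations and statement}

By \cite[Theorem~9.7]{zel}, an irreducible generic representation of depth zero has the form
$$
\pi=\Ind_{\overline P}^G\bigl(\St_{\lambda_1}(\sigma_1)\otimes\cdots\otimes\St_{\lambda_r}(\sigma_r)\bigr),
\qquad\lambda_1\geq\cdots\geq\lambda_r.
$$
Here $\St_m(\sigma)$ is the essentially square-integrable representation attached to the segment of length $m$ centered at $\sigma$. Each $\sigma_s$ is compactly induced from an extension to $F^\times\GL_d(\mathcal O)$ of a cuspidal representation $\tau(s)$ of some $\GL_d(\mathfrak f)$.

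Fix one finite cuspidal representation $\tau$ in each isomorphism class, of a group $\GL_{d_\tau}(\mathfrak f)$. Fix also a Whittaker functional $\Lambda_\tau$ for the character $x\mapsto\psi_F(x/\varpi)$ of $\mathfrak f$. Writing $\omega$ for central characters, put
$$
q_\tau=q^{d_\tau},\qquad y_s=\omega_{\sigma_s}(\varpi)\,q_{\tau(s)}^{-(\lambda_s-1)/2}.
$$

In this section $n=\sum_s\lambda_s$. Let $\btau=(\tau_1,\ldots,\tau_n)$ run over the orderings of the list in which each $\tau(s)$ is repeated $\lambda_s$ times. Put $d_i=d_{\tau_i}$. The group $G$ has rank $\sum_id_i$, and $N,B,\rho,\mathcal W$ now refer to this group. Inflate $\bigotimes_i\tau_i$ to the parahoric $K_\btau$ with blocks $(d_1,\ldots,d_n)$. Put $\Lambda=\bigotimes_i\Lambda_{\tau_i}$ and, for a smooth representation $V$,
$$
V_\btau=\operatorname{Hom}_{K_\btau}\Bigl(\bigotimes_i\tau_i,V\Bigr).
$$

We use block versions of the earlier matrices. Right multiplication by $s_i$ exchanges column blocks $i,i+1$. Right multiplication by $\Pi$ moves the last column block to the front and multiplies it by $\varpi$. The matrix $x_i(X)$ has block $X$ at $(i,i+1)$. Let $s_i$ and $\vartheta$ also permute the entries of $\btau$ and the tensor factors. Define $T_i:V_{s_i\btau}\to V_\btau$ and $\Pi:V_{\vartheta\btau}\to V_\btau$ by
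$$
(T_i\varphi)(v)=\sum_{X\in\operatorname{Mat}_{d_i\times d_{i+1}}(\mathfrak f)}x_i(X)s_i\,\varphi(s_iv),
\qquad(\Pi\varphi)(v)=\Pi\,\varphi(\vartheta v).
$$

The first formula also defines an operator $T$ for representations of $\GL_{d+d'}(\mathfrak f)$, where $d=d_\tau$ and $d'=d_{\tau'}$. For the Gelfand--Graev representation, the space $V_{(\tau,\tau')}$ is a line, and its functions are supported on the open cell. Normalize a generator $\beta_{\tau,\tau'}$, and define a scalar $\gamma(\tau,\tau')$, by
$$
\beta_{\tau,\tau'}(v)\begin{pmatrix}0&I_{d'}\\I_d&0\end{pmatrix}=\Lambda(v),
\qquad T\beta_{\tau',\tau}=\gamma(\tau,\tau')\beta_{\tau,\tau'}.
$$
Up to normalization this is the finite Shahidi gamma factor studied in \cite{sz}.

For $a\in\Z^n$, order the row blocks according to the decreasing order of the sites $(a_i,i)$. Put $\varpi^{a_i}I_{d_i}$ in column block $i$ and its row block, and multiply the resulting matrix on the left by $\varpi^{-\rho}$. Call the product $g_a=\varpi^fw$. For any state $a$, put
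$$
\epsilon_\btau(a)=\prod_{i<j,\ a_i\leq a_j}q^{-d_id_j}\gamma(\tau_i,\tau_j),
$$
and let $a^\tau$ be the subword at the positions with $\tau_i=\tau$.

Let $\lambda^\tau$ and $y^\tau$ list the $\lambda_s$ and $y_s$ with $\tau(s)=\tau$, and let $\mu^\tau$ be any ordering of $(\lambda^\tau)^t$. Form constant \emph{strings} $(\tau,\ldots,\tau)$ of lengths $\mu_1^\tau,\mu_2^\tau,\ldots$.

\begin{theorem}[Depth zero]\label{thm:depthzero}
Realize $\pi$ in $\mathcal W$. Let $\btau$ be any concatenation of all the strings which keeps those of each $\tau$ in order. Consider the $\varphi\in\pi_\btau$ such that
$$
T_i\varphi=-q_{\tau_i}\gamma(\tau_i,\tau_i)\varphi
$$
whenever $i,i+1$ lie in one string. They form a line, and the functions $\varphi(v)$ are supported on $\bigcup_aNg_aK_\btau$. The line has a generator for which
$$
\boxed{\varphi(v)(g_ak)=\Lambda(kv)\,\epsilon_\btau(a)\,\delta_B^{1/2}(\varpi^f)
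\prod_\tau\mathcal L_{\bnu^\tau}^{\mu^\tau}(y^\tau;q_\tau)}
$$
whenever $k\in K_\btau$ and each $a^\tau=\rho_{\mu^\tau}+\bnu^\tau$ for a tuple of partitions $\bnu^\tau$. A repeated entry of $a$ within a string gives zero. Exchanging an adjacent descent within a $\tau$-string multiplies the last product by $-q_\tau$. With the central character, these rules determine all values.
\end{theorem}

For the trivial character of $\GL_1(\mathfrak f)$ one has $\gamma=-1$, and the condition on $\varphi$ is parahoric invariance.

\subsection{Hecke operators in blocks}

We include a proof of the following standard facts in order to fix the normalization.

\begin{lemma}\label{lem:gamma}
If $\tau\ne\tau'$, then $T^2=q^{dd'}$ and $\gamma(\tau,\tau')\gamma(\tau',\tau)=q^{dd'}$. If $\tau=\tau'$, then $\gamma=\gamma(\tau,\tau)$ satisfies
$$
\gamma=-\omega_\tau(-1)q^{d(d-1)/2},\qquad(T-\gamma)(T+q^d\gamma)=0.
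$$
\end{lemma}

\begin{proof}
We have $T^2=\sum_{X,Y}x(X)\bar x(Y)$, where $\bar x(Y)$ is lower block unipotent. The rank of $Y$ determines the parabolic double coset of $\bar x(Y)$. By cuspidality, only the trivial double coset and, when $\tau=\tau'$, the open one support intertwining operators. The terms with $Y=0$ give $q^{dd'}$, which proves the first assertion.

Let $\tau=\tau'$, and write $s$ for the block reflection. For invertible $Y$,
$$
\bar x(Y)=x(Y^{-1})\,s\operatorname{diag}(Y,-Y^{-1})\,x(Y^{-1}).
$$
By Schur orthogonality, $\sum_Y\tau(Y)\otimes\tau(Y^{-1})$ is the exchange of factors multiplied by
$$
\Gamma=|\GL_d(\mathfrak f)|/\dim\tau=q^{d(d-1)/2}(q^d-1).
$$
Thus $T^2=q^{d^2}+\omega_\tau(-1)\Gamma T$. The roots of this equation are $-\omega_\tau(-1)q^{d(d-1)/2}$ and $\omega_\tau(-1)q^{d(d+1)/2}$.

Scale $\Lambda_\tau$ so that it is $\langle\cdot,v_0\rangle$ for a unit vector $v_0$. Evaluate $(T\beta_{\tau,\tau})(v_0\otimes v_0)$ at $s$. Only invertible matrices contribute, and the same factorization gives
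$$
|\gamma|\leq\sum_Y|\langle\tau(Y)v_0,v_0\rangle|^2=\Gamma<q^{d(d+1)/2}.
$$
Hence $\gamma$ is the first root.
\end{proof}

The operator $T_i$ is computed in a representation of $\GL_{d_i+d_{i+1}}(\mathfrak f)$, so it satisfies the same relations. Below, $U_i$ is formed with $q_{\tau_i}$ in place of $q$. The operator $R$ is formed with $q_{\tau_n}$, and $A(a)$ counts only indices $j$ with $\tau_j=\tau_n$.

\begin{lemma}\label{lem:blockW}
For $\varphi\in\mathcal W_\btau$, the functions $\varphi(v)$ are supported on $\bigcup_aNg_aK_\btau$, and
$$
\varphi(v)(g_a)=\Lambda(v)\,\epsilon_\btau(a)\,\delta_B^{1/2}(\varpi^f)\,\phi_\varphi(a)
$$
for a scalar function $\phi_\varphi$. The operators with target $\mathcal W_\btau$ are given by
\begin{equation}\label{eq:blockaction}
\begin{aligned}
\phi_{T_i\varphi}(a)&=\gamma(\tau_{i+1},\tau_i)\,\phi_\varphi(s_ia)&&(\tau_i\ne\tau_{i+1}),\\
\phi_{T_i\varphi}&=\gamma(\tau_i,\tau_i)(1-U_i)\phi_\varphi&&(\tau_i=\tau_{i+1}),\\
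\phi_{\Pi\varphi}&=\prod_{j<n}\frac{q^{d_jd_n/2}}{\gamma(\tau_j,\tau_n)}\cdot R\phi_\varphi.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Every double coset has a representative $g=\varpi^{h-\rho}w$ with $w$ increasing on each column block. Suppose that the functional $v\mapsto\varphi(v)(g)$ is nonzero. Let $i(x)$ be the column block containing the nonzero entry of row $x$. The argument of Lemma~\ref{lem:support}, applied to the pro-unipotent radical of $K_\btau$, shows that the sites $(h_x,i(x))$ weakly decrease with $x$.

The element $g$ conjugates the integral upper unitriangular group of each column block into $N$. The functional transforms under this group by a character, which is trivial on root groups joining columns with different exponents $h$. If $h$ were not constant on the block, the functional would be invariant under the unipotent radical of a proper parabolic of $\GL_{d_i}(\mathfrak f)$, contrary to cuspidality. Hence $g=g_a$. The character is then the chosen nondegenerate one, so the functional is a multiple of $\Lambda$.

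If $a_i>a_{i+1}$, the argument of Lemma~\ref{lem:hecke} gives
$$
(T_i\varphi)(v)(g_a)=q^{d_id_{i+1}}\varphi(s_iv)(g_{s_ia}).
$$
Hence $\phi_{T_i\varphi}(a)=\gamma(\tau_{i+1},\tau_i)\phi_\varphi(s_ia)$. The quadratic relations of Lemma~\ref{lem:gamma} then give the case $a_i<a_{i+1}$. If $a_i=a_{i+1}$, the two row blocks are adjacent, and the restriction of $\varphi$ to the corresponding translate of $\GL_{d_i+d_{i+1}}(\mathcal O)$ is a multiple of $\beta_{\tau_{i+1},\tau_i}$. Thus $T_i$ multiplies the coefficient of $\Lambda$ by $\gamma(\tau_i,\tau_{i+1})$. The ratio $\epsilon_{s_i\btau}(a)/\epsilon_\btau(a)$ converts this into $\gamma(\tau_{i+1},\tau_i)$.

Finally $g_a\Pi=g_{\vartheta a}$. Comparing $\epsilon\,\delta_B^{1/2}$ at the two points, an index $j<n$ contributes
\begin{equation}\label{eq:pair}
q^{d_jd_n/2}\gamma(\tau_j,\tau_n)^{-1}\quad(a_j\leq a_n),\qquad
q^{-d_jd_n/2}\gamma(\tau_n,\tau_j)\quad(a_j>a_n).
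\end{equation}
By Lemma~\ref{lem:gamma}, the second divided by the first is $q_{\tau_n}^{-[\tau_j=\tau_n]}$.
\end{proof}

The induced model obeys the same formulas. Irreducibility and the order of the $\lambda_s$ play no role here.

\begin{lemma}\label{lem:blockI}
The space $\pi_\btau$ can be identified with the functions on those $c\in X_{r+1}$ for which $c_i=\bar s$ implies $\tau_i=\tau(s)$, in such a way that \eqref{eq:blockaction} holds.
\end{lemma}

\begin{proof}
By \cite[Section~6]{mp}, the space $V_\btau$ is isomorphic to the corresponding Hom space for the Jacquet module of $V$ of type $(d_1,\ldots,d_n)$. For $V=\St_{\lambda_s}(\sigma_s)$, it is therefore a line $\mathbb Cu_s$ when $\btau=(\tau(s),\ldots,\tau(s))$, and zero for other cuspidal tuples. The vector $u_s$ is an eigenvector of $\Pi$ and all $T_i$. Its coordinate function in the Whittaker model is nonzero at $a=0$, by the transitivity argument in Lemma~\ref{lem:unique}. Evaluating \eqref{eq:blockaction} there gives $T_iu_s=\gamma u_s$, where $\gamma=\gamma(\tau(s),\tau(s))$. With $d=d_{\tau(s)}$, define $y_s'$ by
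\begin{equation}\label{eq:yprime}
\Pi u_s=(q^{d^2/2}\gamma^{-1})^{\lambda_s-1}y_s'u_s.
\end{equation}

In the Mackey decomposition of $\pi_\btau$, a double coset which splits a column block between Levi factors contributes zero by cuspidality. The remaining nonzero contributions are lines indexed by the stated words $c$. Let $w_c$ be the corresponding block permutation, let $v_c$ be $v$ with its factors permuted accordingly, and put $u=\bigotimes_su_s$. Define coordinates by
$$
\varphi(v)(w_c)=\epsilon_\btau(c)\,\phi_\varphi(c)\,u(v_c).
$$

For $c_i>c_{i+1}$, as in Lemma~\ref{lem:induced}, we have $(T_i\varphi)(v)(w_c)=q^{d_id_{i+1}}\varphi(s_iv)(w_{s_ic})$. The quadratic relations give the case $c_i<c_{i+1}$, and $T_iu_s=\gamma u_s$ gives the case of equality. For the rotation, use $w_c\Pi=\Pi_sw_{\vartheta c}$, where $c_n=\bar s$. Each $j$ with $c_j\ne c_n$ contributes the factor \eqref{eq:pair}, with $\delta_{\overline P}^{1/2}(\Pi_s)$ taking the place of $\delta_B^{1/2}$. The indices with $c_j=c_n$ are accounted for by \eqref{eq:yprime}. Thus \eqref{eq:blockaction} holds with $y_s'$ in place of $y_s$.

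If $\lambda_s=1$, then $y_s'=\omega_{\sigma_s}(\varpi)=y_s$. In general put $m=\lambda_s$, and apply what has been proved to
$$
\Ind_{\overline P}\bigl(\sigma_s|\det|^{-(m-1)/2}\otimes\cdots\otimes\sigma_s|\det|^{(m-1)/2}\bigr)\supset\St_m(\sigma_s).
$$
The coordinate function of $u_s$ is killed by every $U_i$, so it is constant. Evaluating $R$ at a word ending in its largest letter gives $y_s'=\omega_{\sigma_s}(\varpi)q^{-d(m-1)/2}=y_s$.
\end{proof}

\subsection{Completion of the proof}

\noindent\textbf{Proof of Theorem~\ref{thm:depthzero}.}
In the coordinates of Lemmas~\ref{lem:blockW} and~\ref{lem:blockI}, the embedding $\pi\to\mathcal W$ gives a nonzero matrix $\Psi_\btau(a,c)$ for each ordering $\btau$. By the first line of \eqref{eq:blockaction}, its entries depend only on the subwords $a^\tau,c^\tau$, and not on how they are interleaved. Move the positions of a given $\tau$ to the end. The other two lines then show that the matrix is equivariant in $(a^\tau,c^\tau)$, with parameters $q_\tau$ and $y^\tau$. Applying Lemma~\ref{lem:unique} to each $\tau$ in turn, we find that $\Psi_\btau(a,c)$ is a nonzero constant times
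$$
\prod_\tau\Phi_\tau(a^\tau,c^\tau),
$$
where $\Phi_\tau$ is the matrix $\Phi$ of Section~\ref{sec:transfer} for $(\lambda^\tau,y^\tau,q_\tau)$.

By \eqref{eq:blockaction}, the conditions on $\varphi$ say that its coordinate function is $\mu^\tau$-fixed in each subword. By Proposition~\ref{prop:tableau}, they define the line spanned by $\prod_\tau\phi_{\mu^\tau}(c^\tau)$. At the stated points, the image of this function is a constant times $\prod_\tau\mathcal L_{\bnu^\tau}^{\mu^\tau}(y^\tau;q_\tau)$. The support assertion is in Lemma~\ref{lem:blockW}, and the remaining rules are the description \eqref{eq:fixed} of fixed functions. These values determine the image, so the constant is nonzero by irreducibility. Rescaling gives the formula.\hfill$\Box$

\end{document}
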